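\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\newcommand\qed{\hfill$\square$}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathcal P}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\LARGE\bf Sharp non-diffusive asymptotics for the\\[4pt]
$p$-Laplacian equation with gradient absorption\\[6pt]
and arbitrary bounded data}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}
\medskip

{\small\noindent Let $u$ solve $\partial_tu-\Delta_pu+|\nabla u|^q=0$ in $\RR^N$ with $p>2$ and $1<q<p-1$. For compactly supported data, Lauren\c cot and V\'azquez proved that $t^{1/(q-1)}u(t)$ converges to a conical pattern. We show that, for every bounded, continuous and non-negative datum, $u$ follows a single solution of the Hamilton-Jacobi equation $\partial_th+|\nabla h|^q=0$. The pointwise error estimate is optimal for all $N$, $p$ and $q$, including its logarithmic factor. We deduce the convergence to the conical pattern without any assumption on the support, and a necessary and sufficient condition for the decay rate $t^{-1/(q-1)}$. For non-degenerate compactly supported data we find the optimal rate of convergence to the pattern, which changes form at $q=p/2$.}

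\section{Introduction}

When diffusion competes with absorption, one of the two mechanisms often drops out of the description of large times. One then wants to know for which data this happens, and how large a trace the discarded mechanism leaves. We answer both questions for the Cauchy problem
\begin{equation}\label{eq}
\partial_tu-\Delta_pu+|\nabla u|^q=0\ \text{ in }(0,\infty)\times\RR^N,\qquad u(0)=u_0\ge0,
\end{equation}
where $\Delta_pu=\operatorname{div}(|\nabla u|^{p-2}\nabla u)$, $N\ge1$, $p>2$ and $1<q<p-1$. In this range the dynamics is driven by the Hamilton-Jacobi equation
\begin{equation}\label{hj}
\partial_th+|\nabla h|^q=0 .
\end{equation}

\subsection{The case of compactly supported data}

Bartier and Lauren\c cot \cite{BL} showed that a compactly supported solution of \eqref{eq} stays supported in a fixed ball. For compactly supported Lipschitz data, Lauren\c cot and V\'azquez \cite[Theorem~2.2]{LV} then proved that the positivity sets $\PP(t)=\{u(t)>0\}$ increase to a bounded open set $\PP_\infty$ and that
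\begin{equation}\label{LV}
t^{1/(q-1)}u(t,x)\longrightarrow\frac{q-1}{q^{q/(q-1)}}\,\dist(x,\RR^N\setminus\PP_\infty)^{q/(q-1)}
\end{equation}
uniformly. Their proof uses half-relaxed limits and gives no rate. They asked whether a similar result holds for rapidly decaying data without compact support and, as a first step, for which data the decay rate $t^{-1/(q-1)}$ persists.

Later work treated the critical exponents $q=p-1$ \cite{ILV} and $q=p-N/(N+1)$ \cite{IL}, and the equation with a gradient source \cite{La}. Decay estimates in $L^1$ for data without compact support are given in \cite{ATU}. To our knowledge, \eqref{LV} has remained the most precise result for $1<q<p-1$.

\subsection{General data. The diffusive correction}

Equation \eqref{eq} is invariant under the rescaling
\begin{equation}\label{scal}
u\longmapsto G^{q-p}\,u\left(G^{p-2q}t,\,G^{p-1-q}x\right),\qquad G>0,
\end{equation}
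which divides slopes by $G$. A slope $G$ therefore comes with a diffusive height $G^{p-q}$ and a diffusive time $G^{p-2q}$. We prove that every bounded non-negative solution differs from one fixed solution of \eqref{hj} by at most $CG^{p-q}\ln t$, where $G$ is the natural local bound on the slope at time $t$. In the setting of \eqref{LV} this error is $O(t^{-(p-q)/(q-1)}\ln t)$.

The logarithm is akin to the rate $\varepsilon|\ln\varepsilon|$ found by Chaintron and Daudin \cite{CD} and by Cirant and Goffi \cite{CG} for the vanishing viscosity limit of convex Hamilton-Jacobi equations. Those works deal with linear diffusion and with two solutions having the same datum. Here the diffusion is nonlinear and degenerate. Moreover, it can enlarge the support and fill holes, so the appropriate datum for \eqref{hj} is in general not $u_0$ and has to be constructed.

\section{Preliminaries and main results}

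We write
$$
\beta=\frac1{q-1},\quad \kappa=p-1-q,\quad \alpha=\frac{p-q}{\kappa},\quad \gamma=\kappa\beta,\quad q'=q\beta,\quad c_q=\frac{q-1}{q^{q'}} .
$$
The exponents $\alpha$ and $p-q$ are conjugate, and $\gamma>1$ exactly when $q<p/2$. The Hopf-Lax kernel of \eqref{hj} is
$$
L(t,x)=c_q\,t^{-\beta}|x|^{q'}=\sup_{g>0}\{g|x|-tg^q\}.
$$
The supremum is attained when $|x|=qtg^{q-1}$, and then equals $(q-1)tg^q$. In radial functions we often write $|x|$ in place of $x$. Throughout,
\begin{equation}\label{data}
u_0\in\mathcal C(\RR^N),\qquad 0\le u_0\le M\quad\text{for some }M>0 .
\end{equation}
The next result is contained in \cite[Theorem~1.1]{BL}.

\begin{prop}\label{prBL}
Under \eqref{data}, problem \eqref{eq} has a continuous viscosity solution $u$ with $0\le u\le M$ and
\begin{equation}\label{lip}
\|\nabla u(t)\|_\infty\le C(N,p,q)\,\|u(s)\|_\infty^{1/q}\,(t-s)^{-1/q},\qquad 0\le s<t .
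\end{equation}
The solution is unique if $u_0$ is uniformly continuous.
\end{prop}

From now on $u$ is this solution. We use the comparison principle in bounded cylinders \cite[Theorem~8.2]{CIL}: a viscosity subsolution lying below a supersolution on the parabolic boundary lies below it inside. The set of permanent zeros and the associated pattern are
$$
Z=\{x: u(t,x)=0\text{ for all }t\ge0\},\qquad d=\dist(\cdot,Z),\qquad V_\infty=c_q\,d^{\,q'},
$$
with $d\equiv\infty$ if $Z$ is empty. Thus $\PP_\infty=\RR^N\setminus Z$. Finally, we set
$$
\varrho(t)=t^{-\gamma}\ln t\ \text{ if }q\ge p/2,\qquad \varrho(t)=t^{-1}\ \text{ if }q<p/2 .
$$

\subsection{Statement of the main asymptotic results}

\begin{thm}\label{thA}
{\rm(i)} There are constants $T\ge0$, $t_0>T$ and $C$, depending only on $N,p,q,M$, with $T=0$ if $q\ge p/2$, such that the following holds. For every $u_0$ satisfying \eqref{data} there is a Lipschitz function $\omega:\RR^N\to[0,M]$ with $\{\omega=0\}=Z$ for which the solution
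$$
h(t,x)=\min_{y\in\RR^N}\{\omega(y)+L(t-T,x-y)\}
$$
of \eqref{hj} satisfies
\begin{equation}\label{main}
|u(t,x)-h(t,x)|\le C\left(\frac{h(t,x)+t^{-\beta}}{t}\right)^{(p-q)/q}\ln t,\qquad t\ge t_0,\ x\in\RR^N .
\end{equation}
{\rm(ii)} For all $N,p,q$ there is a Lipschitz datum satisfying \eqref{data} for which no bounded non-negative viscosity solution $h$ of \eqref{hj}, defined for large times, satisfies \eqref{main} with $o(\ln t)$ in place of $\ln t$.
\end{thm}

The first consequence extends \eqref{LV} to all bounded data.

\begin{cor}\label{coB}
Assume \eqref{data}.
\begin{itemize}
\item[(i)] As $t\to\infty$, $t^\beta u(t)\to V_\infty$ locally uniformly, the limit being $+\infty$ if $Z=\emptyset$. If $Z\ne\emptyset$, then $t^\beta u(t)\le V_\infty+C\varrho(t)(1+V_\infty)$ for $t\ge t_0$.
\item[(ii)] We have $\|u(t)\|_\infty=O(t^{-\beta})$ if and only if $d$ is bounded. In that case $\|\nabla u(t)\|_\infty=O(t^{-\beta})$ and $\|u(t)-h(t)\|_\infty=O(t^{-(p-q)\beta}\ln t)$.
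\item[(iii)] If $q<p/2$, then $\PP(t)=\PP_\infty$ for all $t\ge T$.
\end{itemize}
\end{cor}

In particular, the decay rate $t^{-\beta}$ fails for every positive datum, however fast it decays. For such data a mild regularity condition lets us replace $\omega$ by $u_0$.

\begin{cor}\label{coC}
Let $u_0\in\mathcal C^1(\RR^N)$ be positive, with $u_0\to0$ and $\nabla(u_0^{1/\alpha})\to0$ at infinity. Let $h_0(t,x)=\min_y\{u_0(y)+L(t,x-y)\}$. Then
$$
\|u(t)-h_0(t)\|_\infty=o(\|h_0(t)\|_\infty).
$$
For instance, if $u_0(x)=e^{-|x|^2}$ and $R(t)=(\beta\ln t)^{1/2}$, then
$$
t^\beta R(t)^{-q'}u(t,R(t)x)\longrightarrow c_q(1-|x|)_+^{q'}\quad\text{uniformly in }\RR^N .
$$
\end{cor}

We outline the proof of Theorem~\ref{thA}. In Section~\ref{sb} we place $u$ between two Hopf-Lax formulas with logarithmically corrected kernels. The lower one involves the values of $u$ at an earlier time, whereas the upper one involves a sup-convolution of these values. The main difficulty is to close this gap, which reflects the filling of narrow holes by diffusion. Section~\ref{st} does so with a two-point maximum principle. The function $\omega$ is built in Section~\ref{sc}, and optimality is proved in Section~\ref{so}.

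\subsection{The question of rates}

We now return to compactly supported data $u_0\not\equiv0$, and put $\mathcal E(t)=\|t^\beta u(t)-V_\infty\|_\infty$. We consider two non-degeneracy conditions, one for a waiting interface and one for a moving interface:
\begin{itemize}
\item[(H1)] $u_0\ge c\,d^{\max\{\alpha,q'\}}$ for some $c>0$;
\item[(H2)] the closed convex hull of $\PP(0)$ is contained in $\PP_\infty$.
\end{itemize}
Condition (H1) holds for small multiples of $\dist(\cdot,\RR^N\setminus\Omega)^\alpha$, with $\Omega$ any bounded open set. Condition (H2) holds for all large multiples of any datum. It also holds when $\PP(0)$ is convex and $u_0/\dist(\cdot,\partial\PP(0))^\alpha\to\infty$ at the boundary. These examples are checked in Section~\ref{sr}.

\begin{thm}\label{thD}
Let $u_0\not\equiv0$ satisfy \eqref{data} and have compact support.
\begin{itemize}
\item[(i)] Under {\rm(H1)} or {\rm(H2)}, $\mathcal E(t)=O(\varrho(t))$.
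\item[(ii)] Under {\rm(H1)} with $q\ge p/2$, or {\rm(H2)} with $q>p/2$, there is $c>0$ such that $\mathcal E(t)\ge c\varrho(t)$ for large $t$. If $q<p/2$, there are data satisfying {\rm(H1)} for which $\mathcal E(t)$ is not $o(\varrho(t))$.
\item[(iii)] There is no rate in general: given a positive function $\varphi(t)\to0$, some datum has $\mathcal E(t)\ge\varphi(t)$ for large $t$.
\end{itemize}
\end{thm}

Until the end of the proof of Theorem~\ref{thA}(i), the letters $c$ and $C$ denote positive constants depending only on $N,p,q,M$ and on the parameters indicated.

\section{Corrected Hopf-Lax formulas}\label{sb}

Let
$$
\nu_N=\frac1q\left(N-1+\frac{p-1}{q-1}\right)
$$
and fix $\nu>\nu_N$. The value $\nu=2\nu_N$ will do except in the proof of Theorem~\ref{thA}(ii). With constants $b,B$ chosen in Lemma~\ref{leker}, define for $t\ge0$
\begin{align*}
\Phi_\pm(t,g)&=tg^q+Bg^{p-q}\pm\nu g^{p-q}\ln\left(1+\frac{tg^{2q-p}}b\right),\\
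\Gamma_\pm(t,x)&=\sup_{g>0}\{g|x|-\Phi_\pm(t,g)\}.
\end{align*}
Then $\Gamma_\pm(0,x)=a_1|x|^\alpha$ for some $a_1>0$. We introduce the sup-convolution
$$
W(s,y)=\max_{z\in\RR^N}\{u(s,z)-a_1|z-y|^\alpha\}\ge u(s,y).
$$

\begin{prop}\label{prHL}
For each $y$, the function $W(\cdot,y)$ is non-increasing. For $0\le s\le t$ and $x,y\in\RR^N$,
\begin{align}
u(t,x)&\ge\min_z\{u(s,z)+\Gamma_+(t-s,x-z)\},\label{lo}\\
u(t,x)&\le W(s,y)+\Gamma_-(t-s,x-y).\label{up}
\end{align}
\end{prop}

The proof rests on the following barriers. The stationary one goes back to \cite[Lemma~5.1]{LV}.

\begin{lem}\label{leker}
One can choose $b$ and $B$ so that $\Phi_\pm(t,\cdot)$ is strictly convex, with
\begin{equation}\label{phi}
\partial_g\Phi_\pm\ge c\,tg^{q-1},\qquad \tfrac12g^q\le\partial_t\Phi_\pm\le\tfrac32g^q,
\end{equation}
and so that $\Gamma_-(t,x)$ and $a_1|x|^\alpha$ are viscosity supersolutions of the equation in \eqref{eq}, while $-\Gamma_+(-t,x)$ is a viscosity subsolution for $t<0$.
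\end{lem}

\noindent\textbf{Proof.} Put $\vartheta=tg^{2q-p}$. The logarithmic term of $\Phi_\pm$, and its images under $g\partial_g$ and $g^2\partial_g^2$, are bounded in absolute value by $C\nu g^{p-q}\vartheta/b$. Taking first $b\ge2\nu$ large and then $B$ large, we obtain
$$
g\,\partial_g\Phi_\pm\ge\frac{\nu_N}{\nu}\,q\,g^{p-q}(b+\vartheta),\qquad
g^2\partial_g^2\Phi_\pm\ge\frac{\nu_N}{\nu}\,q(q-1)\,g^{p-q}(b+\vartheta).
$$
Since $\partial_t\Phi_\pm=g^q(1\pm\nu/(b+\vartheta))$, \eqref{phi} follows. For $x\neq0$ the function $\Gamma_\pm$ is smooth, and $g=|\nabla\Gamma_\pm|$ solves $\partial_g\Phi_\pm=|x|$. Hence
\begin{gather*}
0\le\Delta_p\Gamma_\pm=\frac{(p-1)g^{p-2}}{\partial_g^2\Phi_\pm}+\frac{(N-1)g^{p-1}}{\partial_g\Phi_\pm}\le\frac{\nu g^q}{b+\vartheta},\\
\partial_t\Gamma_\pm+g^q=\mp\frac{\nu g^q}{b+\vartheta}.
\end{gather*}
This gives the three differential inequalities for $x\ne0$; for the stationary one take $t=0$ and use $\nu\le b$. At $x=0$ the barriers vanish for all times, together with their gradients. A test function touching there has zero gradient and zero time derivative, so the inequalities hold because $p>2$. \qed

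\medskip

By \eqref{phi} we have $\Gamma_+\le\Gamma_-$ and, for all $g>0$,
\begin{equation}\label{crude}
\begin{gathered}
\Gamma_-(t,x)\le\min\{a_1|x|^\alpha,L(t/2,x)\},\\
\Gamma_+(t,x)\ge g|x|-Bg^{p-q}-\tfrac32tg^q .
\end{gathered}
\end{equation}

\noindent\textbf{Proof of Proposition~\ref{prHL}.} The function $u$ is bounded and the kernels tend to infinity with $|x|$, so we may compare in large balls. Comparison with $W(s,y)+\Gamma_-(\cdot-s,\cdot-y)$ gives \eqref{up}. Together with \eqref{crude}, this gives the monotonicity of $W$. If $\mu$ is the minimum in \eqref{lo}, the subsolution $(\tau,z)\mapsto\mu-\Gamma_+(t-\tau,z-x)$ lies below $u$ at $\tau=s$. It therefore lies below $u$ at $(t,x)$, where it equals $\mu$. \qed

\medskip

We record three consequences.
\begin{itemize}
\item[(a)] If $u(s)\ge\delta$ in $B(x,r)$, then $u(t,x)\ge\min\{\delta,\Gamma_+(t-s,r)\}$ for $t\ge s$. As in \cite{LV}, it follows that $\PP(t)$ is non-decreasing and that $\liminf_{t\to\infty}t^\beta u(t,x)>0$ for $x\notin Z$.
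\item[(b)] If $u(s)\ge\psi$ and $\psi$ is $g$-Lipschitz, then $u(t)\ge\psi-\Phi_+(t-s,g)$ for $t\ge s$.
\item[(c)] If $W(0,y)=0$, then $y\in Z$. In particular, $\PP_\infty$ is bounded when $u_0$ has compact support.
\end{itemize}

We next compare the corrected kernels with $L$.

\begin{lem}\label{lecmp}
Let $t\ge2$, $t^{-\beta}\le G\le1$ and $\tau,\tau'\in[t/2,t]$. If $|x|\le KtG^{q-1}$, then $|\nabla\Gamma_\pm(\tau,x)|\le C_KG$ and
\begin{equation}\label{cmp}
|\Gamma_\pm(\tau,x)-L(\tau',x)|\le C_K\left(|\tau-\tau'|\,G^q+G^{p-q}\ln t\right).
\end{equation}
The condition on $x$ holds with $K=K(N,p,q)$ if $\Gamma_+(\tau,x)\le tG^q$ or $L(\tau',x)\le tG^q$. If in addition $tG^q\le M+1$, then
\begin{equation}\label{rel}
G^{p-q}\ln t\le C\varrho(t)\,tG^q .
\end{equation}
\end{lem}

\noindent\textbf{Proof.} By \eqref{phi}, the suprema defining $\Gamma_\pm(\tau,x)$ and $L(\tau',x)$ are attained at values $g\le C_KG$. The function $g\mapsto g^{p-q}\ln(1+\tau g^{2q-p}/b)$ is increasing. Hence, for such $g$, the difference $|\Phi_\pm(\tau,g)-\tau'g^q|$ is bounded by the right-hand side of \eqref{cmp}. The second assertion follows by testing the suprema with $g=G$, since $G^{p-q}\le tG^q$. Finally, $tG^{2q-p}\ge t^\gamma$ if $q\ge p/2$. If $q<p/2$, then $tG^{2q-p}\ge ct^{(p-q)/q}$ with $(p-q)/q>1$. This gives \eqref{rel}. \qed

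\section{A two-point estimate}\label{st}

The next result says that a lower bound known at a late time already holds at earlier times, up to an error $\lambda(s)$. It also controls the growth of $u$ at those earlier times.

\begin{prop}\label{prkey}
There are positive constants $a\le2^{-\alpha}a_1$, $\theta$, $c_1$ and $\lambda_0$ with the following property. Let $\lambda$ solve
\begin{equation}\label{ode}
\lambda'=-c_1\lambda^{q/(p-q)},\qquad \lambda(1)=\lambda_0 .
\end{equation}
Let $s_*\ge1$ be such that $\lambda(s_*)>0$. Suppose that, for some $y_0\in\RR^N$ and $m\in\RR$,
\begin{equation}\label{hyp}
u(s_*,z)\ge m-\tfrac14a\theta^\alpha|z-y_0|^\alpha\qquad\text{for all }z\in\RR^N.
\end{equation}
Then, for $1\le s\le s_*$ and $x\in\RR^N$,
\begin{align}
u(s,y_0)&\ge m-\lambda(s),\label{k1}\\
u(s,x)&\le2u(s,y_0)-m+\lambda(s)+a|x-y_0|^\alpha.\label{k2}
\end{align}
\end{prop}

The proof uses the doubling of variables of Ishii and Lions \cite{IshL,CIL}, and the classical device of multiplying one of the two solutions by a constant to exploit the convexity of the Hamiltonian (see \cite{Ish,AT}). Here we also maximize over this constant, which keeps the gradient away from zero at the contact point.

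\medskip

\noindent\textbf{Proof.} Put $\theta=(q-1)/(4q\sqrt{2\alpha})$ and $k_0=2^{-\alpha-2}$. Take $a\le2^{-\alpha}k_0^{\alpha-1}a_1$, to be reduced in Step~2. By \eqref{lip}, $\|\nabla u(s)\|_\infty\le G_0$ for $s\ge1$, with $G_0=G_0(N,p,q,M)$. Set
$$
\lambda_0=M+\max_{r\ge0}(G_0r-ar^\alpha).
$$
For $s\in[1,s_*]$, $x,y\in\RR^N$ and $k\in(0,1]$, define
\begin{gather*}
\zeta=\frac{x-y}k,\qquad r=\left(|\zeta|^2+\theta^2|y-y_0|^2\right)^{1/2},\qquad \Psi=kar^\alpha,\\
D=u(s,x)-u(s,y)-k\,\bigl(u(s,y)-m+\lambda(s)\bigr)-\Psi .
\end{gather*}
We shall prove that $D\le0$. For $k=1$ and $y=y_0$ this is \eqref{k2}.

Since $u\ge0$ and $m\le M$, we have $D\le k(\lambda_0-\lambda(s))$. Thus $D\le0$ at $s=1$. Moreover, for $\eta>0$, the inequality $D\ge\eta$ forces $k\ge\eta/\lambda_0$ and $\Psi\le2M$. The set $\{D\ge\eta\}$ is therefore compact, and $\sup_{x,y,k}D_+$ is a continuous function of $s$. Let $S\in[1,s_*]$ be the largest time such that $D\le\lambda(s_*)/4$ for $s\in[1,S]$.

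\smallskip

\noindent\emph{Step 1: a lower bound on $[1,S]$.} We use $D\le\lambda(s)/4$ with $k=k_0$, together with $r^\alpha\le2^\alpha(|\zeta|^\alpha+\theta^\alpha|y-y_0|^\alpha)$. By the choice of $a$ and $k_0$,
$$
W(s,y)\le u(s,y)+k_0\bigl(u(s,y)-m+\lambda(s)\bigr)+\tfrac14\lambda(s)+\tfrac14a\theta^\alpha|y-y_0|^\alpha .
$$
Since $u(s_*,y)\le W(s,y)$ and $k_0\le1/4$, \eqref{hyp} yields
\begin{equation}\label{step1}
u(s,y)-m\ge-\tfrac12\left(\lambda(s)+a\theta^\alpha|y-y_0|^\alpha\right),\qquad s\in[1,S],\ y\in\RR^N.
\end{equation}

\noindent\emph{Step 2: $D\le0$ on $[1,S]$.} Otherwise, for small $\varepsilon>0$, the function $D-\varepsilon/(S-s)$ attains a positive maximum at some $(s,x,y,k)$ with $1<s<S$. There $r>0$, since $r=0$ gives $D<0$ by \eqref{step1}. As $k\in(0,1]$, we have $\partial_kD\ge0$. With \eqref{step1}, this gives
$$
\alpha ar^{\alpha-2}|\zeta|^2\ge u(s,y)-m+\lambda+ar^\alpha\ge\tfrac12(\lambda+ar^\alpha).
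$$
Let $g=\alpha ar^{\alpha-1}$ and $\xi=\nabla_x\Psi=g\zeta/r$. Since $g^\kappa=(\alpha a)^\kappa r$, we deduce
\begin{equation}\label{slope}
\frac g{\sqrt{2\alpha}}\le|\xi|\le g,\qquad g^{p-q}=(\alpha a)^\kappa gr\ge\tfrac12(\alpha a)^\kappa\lambda .
\end{equation}
Put $\xi'=-\nabla_y\Psi/(1+k)$. Then
$$
|(1+k)\xi'-\xi|\le k\theta g\le k\,\frac{q-1}{4q}\,|\xi| .
$$
Consequently $|\xi-\xi'|\le2kg$, and the segment $[\xi,\xi']$ lies in $\{cg\le|\cdot|\le g\}$. Using $\ln(1+k)\ge k/2$, we also get
\begin{equation}\label{gain}
|\xi|^q-(1+k)|\xi'|^q\ge\left(1-e^{-k(q-1)/4}\right)|\xi|^q\ge ckg^q .
\end{equation}

Write $\Delta_pu=\operatorname{tr}(\Sigma(\nabla u)^2D^2u)$, where
$$
\Sigma(\xi)=|\xi|^{(p-2)/2}\left(I+(\sqrt{p-1}-1)\frac{\xi\otimes\xi}{|\xi|^2}\right).
$$
Freeze $k$, and let $H$ be the Hessian of $\Psi$ in $(x,y)$. For each $\eta>0$, the parabolic theorem of sums \cite[Theorem~8.3]{CIL} provides $(\tau_1,\xi,X)$ in the closed superjet of $u$ at $(s,x)$ and $(\tau_2,\xi',Y)$ in the closed subjet at $(s,y)$, such that
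$$
\tau_1-(1+k)\tau_2=k\lambda'(s)+\frac\varepsilon{(S-s)^2},\qquad
\begin{pmatrix}X&0\\0&-(1+k)Y\end{pmatrix}\le H+\eta H^2 .
$$
Apply the matrix inequality to the vectors $(v_i,w_i)=(\Sigma(\xi)e_i,\Sigma(\xi')e_i)$, $1\le i\le N$, where $(e_i)$ is the canonical basis. These satisfy
$$
|v_i-w_i|\le Ckg^{(p-2)/2},\qquad |w_i|\le Cg^{(p-2)/2},
$$
while
$$
H(v,w)\cdot(v,w)\le k\alpha\,\frac gr\left(\frac{|v-w|^2}{k^2}+\theta^2|w|^2\right).
$$
Summing over $i$, we find
$$
\operatorname{tr}(\Sigma(\xi)^2X)-(1+k)\operatorname{tr}(\Sigma(\xi')^2Y)\le Ck\frac{g^{p-1}}r+O(\eta)=Ck(\alpha a)^\kappa g^q+O(\eta).
$$
We combine this with the two viscosity inequalities and \eqref{gain}, and let $\eta\to0$. The outcome is
$$
\lambda'(s)<(Ca^\kappa-c)\,g^q,
$$
where $c$ and $C$ depend only on $N,p,q$. Fix $a$ so that $Ca^\kappa\le c/2$, and put $c_1=\frac c2\left((\alpha a)^\kappa/2\right)^{q/(p-q)}$. By \eqref{slope}, $\lambda'(s)<-c_1\lambda(s)^{q/(p-q)}$, which contradicts \eqref{ode}.

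Hence $D\le0$ on $[1,S]$, and $S=s_*$ by continuity. Finally, \eqref{k1} follows from \eqref{step1}. \qed

\medskip

Put $\lambda_j=2^{-j}\lambda_0$ and $g_j=\lambda_j^{1/(p-q)}$, and define $s_j$ by $\lambda(s_j)=\lambda_j$. Then $s_0=1$ and
\begin{equation}\label{sj}
s_{j+1}-s_j=C_*\,g_j^{p-2q}
\end{equation}
for a constant $C_*>0$. We set $T=\lim s_j<\infty$ if $q<p/2$, and $T=0$ otherwise. Since \eqref{hyp} always holds with $m=0$, \eqref{k2} gives
\begin{equation}\label{zero}
W(s_j,y)\le2u(s_j,y)+\lambda_j,\qquad j\ge0,\ y\in\RR^N .
\end{equation}

\section{Convergence to a Hamilton-Jacobi solution}\label{sc}

We first show that a point near the bottom of a valley at time $s_n$ was already low, in the strong sense measured by $W$, at the earlier times $s_j$.

\begin{lem}\label{leval}
For each $K_1>0$ there is $A\ge1$, independent of $n$ and $y$, such that the following holds. If $u(s_n,z)\ge u(s_n,y)-K_1g_n|z-y|$ for all $z$, then
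$$
W(s_j,y)\le u(s_n,y)+A\lambda_j,\qquad 0\le j\le n .
$$
\end{lem}

\noindent\textbf{Proof.} Let $\mu=u(s_n,y)$. By the triangle and Young inequalities, \eqref{hyp} holds for $s_*=s_n$ and any $y_0$, with
$$
m=m(y_0)=\mu-K_1g_n|y_0-y|-C\lambda_n .
$$
Starting from $y_n=y$, we use \eqref{lo} to choose $y_{n-1},\dots,y_0$ successively so that
$$
u(s_j,y_j)+\Gamma_+(s_{j+1}-s_j,y_{j+1}-y_j)\le u(s_{j+1},y_{j+1})\le\mu .
$$
Put $d_j=|y_j-y|$. By \eqref{k1} with centre $y_j$,
$$
u(s_j,y_j)\ge\mu-K_1g_jd_j-C\lambda_j .
$$
By \eqref{crude} and \eqref{sj}, $\Gamma_+(s_{j+1}-s_j,r)\ge Kg_jr-C_K\lambda_j$ for every $K>0$. Since $\lambda_j/g_j=\lambda_j^{1/\alpha}$, it follows that
$$
d_j\le d_{j+1}+\frac{K_1}Kd_j+C_K\lambda_j^{1/\alpha}.
$$
Choose $K$ so large that $\sigma:=2^{-1/\alpha}(1-K_1/K)^{-1}\in(0,1)$. Then
$$
d_j\lambda_j^{-1/\alpha}\le\sigma\,d_{j+1}\lambda_{j+1}^{-1/\alpha}+C .
$$
As $d_n=0$, we get $d_j\le C\lambda_j^{1/\alpha}$, and so $m(y_j)\ge\mu-C\lambda_j$. Now \eqref{k2} with centre $y_j$ gives
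$$
u(s_j,x)\le\mu+C\lambda_j+a|x-y_j|^\alpha\le\mu+C\lambda_j+2^\alpha a|x-y|^\alpha .
$$
Since $2^\alpha a\le a_1$, the lemma is proved. \qed

\medskip

\noindent\textbf{Proof of Theorem~\ref{thA}(i).} Let $K_1=K_1(N,p,q)$ be the constant provided by Lemma~\ref{lecmp} such that $|\nabla\Gamma_+(\tau,\cdot)|\le K_1G$ on the ball $\{\Gamma_+(\tau,\cdot)\le tG^q\}$. Let $A$ be the corresponding constant of Lemma~\ref{leval}, and define
\begin{equation}\label{omega}
\omega(y)=\sup_{j\ge0}\{W(s_j,y)-A\lambda_j\}.
\end{equation}
This function is $G_0$-Lipschitz and takes its values in $[0,M]$. By \eqref{zero}, it vanishes on $Z$.

Let $t$ be large and let $G$ satisfy $t^{-\beta}\le tG^q\le M+1$, so that $t^{-\beta}\le G\le\min\{1,g_0\}$. Choose $n$ with $G\le g_n<2G$. By \eqref{sj},
\begin{itemize}
\item if $q>p/2$, then $s_n\le CG^{p-2q}\le Ct^{1-\gamma}$;
\item if $q=p/2$, then $s_n\le C\ln t$;
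\item if $q<p/2$, then $0\le T-s_n\le CG^{p-2q}$.
\end{itemize}
Hence, for $t\ge t_0$ with $t_0$ large,
\begin{equation}\label{times}
s_n\le t/2,\qquad T\le t/2,\qquad \lambda_n+|s_n-T|\,G^q\le CG^{p-q}\ln t .
\end{equation}

\noindent\emph{Upper bound.} Fix $x$ and define $G$ by $tG^q=h(t,x)+t^{-\beta}$. Let $y$ achieve the minimum in the definition of $h(t,x)$, so that $L(t-T,x-y)\le tG^q$. By \eqref{up}, \eqref{omega}, \eqref{cmp} and \eqref{times},
\begin{equation}\label{A1}
u(t,x)\le\omega(y)+A\lambda_n+\Gamma_-(t-s_n,x-y)\le h(t,x)+CG^{p-q}\ln t .
\end{equation}

\noindent\emph{Lower bound.} Now define $G$ by $tG^q=u(t,x)+t^{-\beta}$, and choose $n$ accordingly. Let $y$ achieve
$$
\mu=\min_z\{u(s_n,z)+\Gamma_+(t-s_n,x-z)\}.
$$
By \eqref{lo}, $\mu\le u(t,x)\le tG^q$. Since $u\ge0$,
$$
u(s_n,z)\ge\mu-\min\{\Gamma_+(t-s_n,x-z),\mu\}\qquad\text{for all }z,
$$
with equality at $z=y$. The right-hand side is $K_1G$-Lipschitz in $z$, so Lemma~\ref{leval} applies at $y$. Using the monotonicity of $W$ for the indices $j>n$, we obtain $\omega(y)\le u(s_n,y)+A\lambda_n$. Therefore, by \eqref{cmp} and \eqref{times},
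$$
h(t,x)\le u(s_n,y)+A\lambda_n+L(t-T,x-y)\le u(t,x)+CG^{p-q}\ln t .
$$
By \eqref{A1} and \eqref{rel}, $u+t^{-\beta}\le C(h+t^{-\beta})$. This completes the proof of \eqref{main}.

Finally, if $\omega(y)=0$, then $h(t,y)=0$ and \eqref{main} gives $u(t,y)=o(t^{-\beta})$. Hence $y\in Z$ by (a). \qed

\medskip

\noindent\textbf{Proof of Corollary~\ref{coB}.} By \eqref{main} and \eqref{rel},
$$
|u-h|\le C\varrho(t)(h+t^{-\beta}).
$$
The function
$$
(t-T)^\beta h(t,x)=\min_y\left\{(t-T)^\beta\omega(y)+c_q|x-y|^{q'}\right\}
$$
is continuous in $x$ and increases to $V_\infty(x)$ as $t\to\infty$, because $\{\omega=0\}=Z$. The convergence is locally uniform by Dini's theorem. Since $T/t\le C\varrho(t)$, (i) follows. Assertion (ii) follows from (i), \eqref{lip} with $s=t/2$, and \eqref{main}.

For (iii), suppose $u(t,y)=0$ for some $t\ge T$. By (a), $u(s_j,y)=0$ for all $j$. Then $\omega(y)=0$ by \eqref{zero}, so $y\in Z$. \qed

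\medskip

\noindent\textbf{Proof of Corollary~\ref{coC}.} Let $y$ achieve the minimum defining $h_0(t,x)$. Proposition~\ref{prHL} with $s=0$ and Lemma~\ref{lecmp} give, at $(t,x)$,
$$
-C\varrho(t)(u+t^{-\beta})\le u-h_0\le W(0,y)-u_0(y)+C\varrho(t)(h_0+t^{-\beta}).
$$
Since $u_0$ is positive and vanishes at infinity, $\|h_0(t)\|_\infty\to0$ and $t^\beta\|h_0(t)\|_\infty\to\infty$. Also $u_0(y)\le\|h_0(t)\|_\infty$, so $|y|\to\infty$ uniformly in $x$.

The maximum defining $W(0,y)$ is attained at bounded distance from $y$. At such points $z$,
$$
u_0(z)\le\left(u_0(y)^{1/\alpha}+o(1)|z-y|\right)^\alpha\le(1+o(1))u_0(y)+a_1|z-y|^\alpha .
$$
Thus $W(0,y)-u_0(y)=o(u_0(y))$, which proves the first claim. For the Gaussian, with $R=R(t)$,
$$
t^\beta R^{-q'}h_0(t,Rx)=\min_y\left\{R^{-q'}e^{R^2(1-|y|^2)}+c_q|x-y|^{q'}\right\}.
$$
This tends uniformly to $c_q(1-|x|)_+^{q'}$ as $R\to\infty$. \qed

\section{Rate of convergence to self-similarity}\label{sr}

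In this section $u_0$ has compact support, and constants may depend on $u_0$. Both (H1) and (H2) lead to a conical lower bound at an early time.

\begin{lem}\label{lend}
Assume {\rm(H1)} or {\rm(H2)}. For all small $G>0$ there is $s\ge0$ such that
\begin{equation}\label{nd}
u(s)\ge Gd-E,\qquad E=C\left(G^{p-q}+(1+s)G^q\right).
\end{equation}
Under {\rm(H1)}, $s=0$. Under {\rm(H2)}, $s\le C(1+G^{p-2q})$ if $q\neq p/2$, and $s\le C|\ln G|$ if $q=p/2$.
\end{lem}

\noindent\textbf{Proof.} Under (H1) this is Young's inequality. Assume (H2). We claim that there are $c_2>0$, $r_0\in(0,1]$ and $\bar s\ge0$ with the following property. For every $z$ with $r=d(z)>0$ there is a time $s'$ such that
\begin{equation}\label{ball}
u(s')\ge c_2r^\alpha\quad\text{in }B(z,c_2r),
\end{equation}
and $s'=\bar s$ if $r>r_0$.

Let $\mathcal K$ be the closed convex hull of $\PP(0)$, let $2\delta=\dist(\mathcal K,Z)>0$, and let $\Lambda$ be the diameter of $\PP_\infty$. Put $r_0=\min\{1,\delta/2\}$ and $\sigma=\delta/(4(\Lambda+\delta))$. The compact set $\{d\ge r_0/2\}$ lies in some $\PP(\bar s)$, which settles the case $r>r_0$.

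Let $r\le r_0$, and let $e$ be the unit vector pointing from $z$ to its projection on $\mathcal K$. Then $(w-z)\cdot e\ge2\delta-r$ for $w\in\mathcal K$. The point $x=z-\frac r2e$ is not in $Z$, and $u_0=0$ in $B(x,\sigma r)$. Comparison with $a_1|\cdot-x|^\alpha$ in this ball shows that
$$
u(s',x_1)>a_1(\sigma r)^\alpha\quad\text{for some }s'\text{ and some }x_1\in\partial B(x,\sigma r).
$$
For $x_2\in B(z,\sigma r)$ and $w\in\mathcal K$,
$$
\left(w-\frac{x_1+x_2}2\right)\cdot(x_2-x_1)\ge\frac r2(2\delta-2r)-2\sigma r(\Lambda+r)\ge0 .
$$
So $u_0$ vanishes on the side of the bisecting hyperplane that contains $x_1$. We compare $u$ with its mirror image in that half-space; this is Aleksandrov's reflection argument, as used in \cite{AC,LV}. It gives $u(s',x_2)\ge u(s',x_1)$, and \eqref{ball} follows.

Now choose $n$ with $G\le g_n<2G$, and put $s=s_n+K(1+G^{p-2q})$ with $K\ge\bar s$ large. By \eqref{sj}, $s$ obeys the stated bounds. If $s'\le s$, then \eqref{ball}, (a) and \eqref{crude} give
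$$
u(s,z)\ge\min\{c_2r^\alpha,\Gamma_+(s-s',c_2r)\}\ge Gr-E .
$$
If $s'>s$, then $r\le1$. Applying \eqref{up} and \eqref{zero} at a point of $Z$ nearest to $z$, and using \eqref{crude}, we get
$$
c_2r^\alpha\le u(s',z)\le\lambda_n+L((s-s_n)/2,r).
$$
For $G^\kappa\le r\le1$ we have $s-s_n\ge Kr^{(p-2q)/\kappa}$. The last term is then at most $CK^{-\beta}r^\alpha\le c_2r^\alpha/2$. Hence $r\le CG^\kappa$, so that $Gr\le CG^{p-q}$ and \eqref{nd} holds trivially at $z$. \qed

\medskip

\noindent\textbf{Proof of Theorem~\ref{thD}(i).} The upper bound on $t^\beta u-V_\infty$ is Corollary~\ref{coB}(i). For the lower bound, apply Lemma~\ref{lend} with $G=(\|d\|_\infty/(qt))^\beta$. For large $t$ we have $s\le t/2$ and $E\le C\varrho(t)t^{-\beta}$. Given $x\notin Z$, let $g=(d(x)/(qt))^\beta\le G$. Then $u(s)\ge gd-E$, and (b) yields
\begin{align*}
u(t,x)&\ge gd(x)-E-\Phi_+(t,g)\\
&\ge L(t,d(x))-E-CG^{p-q}\ln t\ \ge\ t^{-\beta}\bigl(V_\infty(x)-C\varrho(t)\bigr).
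\end{align*}
On $Z$ there is nothing to prove. \qed

\medskip

We close this section by checking the examples that follow (H1) and (H2). If $u_0=a'\dist(\cdot,\RR^N\setminus\Omega)^\alpha$ with $0<a'\le a_1$, then $Z=\RR^N\setminus\Omega$ by (c), and (H1) holds.

The examples for (H2) are consequences of the following fact: \emph{for each $\sigma\in(0,1)$ there is $K$ such that, if $u_0\ge Kr^\alpha$ in $B(z,\sigma r)$, then $B(z,r)\subset\PP_\infty$.} For convex $\PP(0)$, apply it to balls in an interior cone at each boundary point.

To prove this fact, use \eqref{scal} and a translation to reduce to $r=1$ and $z=0$. Let $w$ be a time-shifted Barenblatt solution of $\partial_tw=\Delta_pw$, with $w(0)\le1$ supported in $B(0,\sigma)$. Then $|\nabla w|\le C_0$, and $w(t_1)\ge c_0>0$ in $B(0,1)$ for some $t_1$. The function $Kw(K^{p-2}t,x)-(C_0K)^qt$ is a subsolution of \eqref{eq}. At time $t_1K^{2-p}$ it is at least $K(c_0-C_0^qt_1K^{-\kappa})$ in $B(0,1)$, which is positive for large $K$.

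\section{Optimality}\label{so}

The logarithm comes from the convexity of $u$ across a rarefaction fan. The next lemma measures this effect. Recall that $\nu_1=(p-1)/(q(q-1))$.

\begin{lem}\label{legain}
Let $0<\nu'<\nu_1$. There are $K$ and $C$, depending only on $N,p,q,\nu'$, with the following property. Let $G>0$, $E\ge0$, $t\ge G^{p-2q}$, $0\le s\le t/2$ and $R\ge KtG^{q-1}$. Put $\ell(x)=R-|x-x_0|$. If $u(s)\ge2G\ell-E$ in $\RR^N$, then
$$
u(t,x)\ge G\ell(x)-tG^q+\nu'G^{p-q}\ln\left(tG^{2q-p}\right)-E-CG^{p-q}
$$
whenever $0\le\ell(x)\le R/2$.
\end{lem}

\noindent\textbf{Proof.} By \eqref{scal} we may take $G=1$. Let $\chi\in\mathcal C_c^\infty((1/2,3/2))$ satisfy $0\le\chi(g)\le g^{p-q}$ and $\chi(1)=1$. With $C_1=2(N-1)(3/2)^{p-1}$, define
\begin{gather*}
\Theta(\tau,g)=(b'+\tau)g^q-\nu'\chi(g)\ln\left(1+\frac\tau{b'}\right)+\frac{C_1\tau}R,\\
w(\tau,x)=\max_{1/2\le g\le3/2}\{g\ell(x)-\Theta(\tau,g)\}-E .
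\end{gather*}
Since $\ln(1+\tau/b')\le\tau/b'$ and $\nu'<\nu_1$, we can fix $b'$ so large that, for $1/2\le g\le3/2$,
$$
\Theta\ge0,\qquad \partial_g^2\Theta\le\frac1\mu,\quad\text{where }\ \mu=\frac{\nu'g^{2-q}}{(p-1)(b'+\tau)} .
$$

We claim that $w$ is a subsolution in the annulus $\{0<\ell<R/2\}$. Let a smooth function $\phi$ touch $w$ from above at $(\tau,x)$, and let $g$ be a maximizer at this point. Then
$$
\partial_\tau\phi=-\partial_\tau\Theta,\qquad \nabla\phi=g\nabla\ell,\qquad D^2\phi\ge gD^2\ell .
$$
If $\chi(g)>0$, then $g$ is an interior maximizer and $\partial_g\Theta=\ell(x)$. Using $g+\mu(\ell(x')-\ell(x))$ as a competitor at nearby points $x'$ then improves the last inequality to
$$
D^2\phi\ge gD^2\ell+\mu\nabla\ell\otimes\nabla\ell .
$$
In both cases, since $|x-x_0|\ge R/2$,
$$
\Delta_p\phi\ge\frac{\nu'\chi(g)}{b'+\tau}-\frac{C_1}R=\partial_\tau\phi+|\nabla\phi|^q ,
$$
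which proves the claim.

In the closed annulus, $w\le\frac32\ell-E$. Thus $w(\tau)\le u(s+\tau)$ for $\tau=0$, and also where $\ell=0$. Where $\ell=R/2$, (b) gives
$$
u(s+\tau)\ge R-E-\Phi_+(t,2)\ge\tfrac34R-E\qquad\text{for }0\le\tau\le t-s,
$$
provided $K$ is large. By comparison, $u(t)\ge w(t-s)$ in the annulus. It remains to take $g=1$ in the definition of $w$. \qed

\medskip

\noindent\textbf{Proof of Theorem~\ref{thA}(ii).} Choose $\nu'<\nu_1<\nu$ with $\nu'(p-q)>\nu\kappa$. Construct the kernels of Section~\ref{sb} in dimension one with this $\nu$. Let $u_0=\min\{a_1|x|^\alpha,1\}$, where $x$ now denotes the first coordinate. By uniqueness, $u$ depends only on $(t,x)$ and solves the one-dimensional problem.

Let $K'=\max\{K,2q\}$, with $K$ from Lemma~\ref{legain}. For small $G$, put
$$
t_1=G^{1-q},\qquad t_2=\frac{G^{-q}}{2K'},\qquad x_i=qt_iG^{q-1},\qquad x_0=R=\frac1{2G}.
$$
Since $\ell\le|x|$ and $2G\ell\le1$, we have $u_0\ge2G\ell-CG^{p-q}$. Lemma~\ref{legain} with $s=0$ gives, as $G\to0$,
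$$
u(t_2,x_2)\ge L(t_2,x_2)+\bigl(\nu'(p-q)+o(1)\bigr)G^{p-q}|\ln G| .
$$
On the other hand, $u\le\Gamma_-$ by \eqref{up}. Since $t_1G^{2q-p}=G^{-\kappa}\to\infty$, we have $\partial_g\Phi_-(t_1,\sigma G)\to q\sigma^{q-1}$ for each $\sigma>0$. The supremum defining $\Gamma_-(t_1,x_1)$ is therefore attained at $g=(1+o(1))G$, and
$$
u(t_1,x_1)\le L(t_1,x_1)+\bigl(\nu\kappa+o(1)\bigr)G^{p-q}|\ln G| .
$$
By the Hopf-Lax formula, every bounded solution $h$ of \eqref{hj} satisfies, along the first coordinate axis,
$$
h(t_2,x_2)-h(t_1,x_1)\le L(t_2-t_1,x_2-x_1)=L(t_2,x_2)-L(t_1,x_1).
$$
Hence, for small $G$,
$$
(u-h)(t_2,x_2)-(u-h)(t_1,x_1)\ge c\,G^{p-q}|\ln G| .
$$

Suppose that \eqref{main} held with $o(\ln t)$ in place of $\ln t$. Then \eqref{rel} and \eqref{crude} would give
$$
h(t_i,x_i)+t_i^{-\beta}\le C\bigl(u(t_i,x_i)+t_i^{-\beta}\bigr)\le Ct_iG^q,\qquad i=1,2.
$$
Both values of $u-h$ would then be $o(G^{p-q}|\ln G|)$, a contradiction. \qed

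\medskip

\noindent\textbf{Proof of Theorem~\ref{thD}(ii).} Assume (H1) with $q\ge p/2$, or (H2) with $q>p/2$. Take $x_0\in\PP_\infty$ and $R=d(x_0)$. Then $d\ge\ell$ everywhere, with equality on the segment joining $x_0$ to a nearest point of $Z$.

Let $G=\delta t^{-\beta}$, where $\delta>0$ is fixed and $\max\{K,2q\}\,\delta^{q-1}\le R$. Lemma~\ref{lend}, applied with $2G$, gives the hypothesis of Lemma~\ref{legain} with $E\le CG^{p-q}$ for large $t$. At the point $x$ of the segment where $\ell(x)=q\delta^{q-1}=qtG^{q-1}$, we obtain
\begin{equation}\label{above}
t^\beta u(t,x)-V_\infty(x)\ge c\,t^{-\gamma}\ln t\qquad\text{for large }t .
\end{equation}

Now let $q<p/2$, and let $u_0$ satisfy (H1). By (b) and Young's inequality, $u(1)\ge gd-Cg^q$ for $0<g\le1$. Since $d$ is bounded, $u(1)\ge c\,d^{q'}$. Thus $u(1)$ also satisfies (H1), and by (a) it has the same set $Z$. If the error were $o(1/t)$ for both $u$ and $u(\cdot+1)$, we would get
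$$
\left((1+1/t)^\beta-1\right)V_\infty=o(1/t),
$$
which is false. \qed

\medskip

\noindent\textbf{Proof of Theorem~\ref{thD}(iii).} Choose a continuous function $r(t)$, decreasing strictly to $0$, with $r/(\varphi+\varrho)\to\infty$. Then choose a continuous non-decreasing function $f$ such that
$$
0<f(r)\le a_1(r/2)^\alpha\ \text{ for }r>0,\qquad f(2r(t))\le t^{-\beta}\varrho(t)\ \text{ for large }t.
$$
For $u_0(x)=f((1-|x|)_+)$, (c) gives $Z=\{|x|\ge1\}$. Also $W(0,y)\le f(2r)$ when $|y|=1-r$. By \eqref{up} and Lemma~\ref{lecmp},
$$
t^\beta u(t,0)\le c_q(1-r(t))^{q'}+C\varrho(t).
$$
Since $V_\infty(0)=c_q$, we get $\mathcal E(t)\ge c\,r(t)\ge\varphi(t)$ for large $t$. \qed

\section{Comments and open problems}

The datum used for Theorem~\ref{thA}(ii) is not compactly supported. For $q\ge p/2$ the function $h$ of Theorem~\ref{thA} satisfies $h\le t^{-\beta}V_\infty$, so \eqref{above} shows that the bound \eqref{main} is also attained by compactly supported data. For $q<p/2$ we have not determined whether the logarithm is needed within that class. Nor have we proved the lower bound of Theorem~\ref{thD}(ii) under (H2) when $q=p/2$.

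As in \cite{LV}, the set $Z$ is defined through the solution, and the same is true of $\omega$. Property (c) and the last fact of Section~\ref{sr} bound $Z$ from inside and from outside in terms of $u_0$. An exact description remains open.

\bigskip

{\sl Keywords:} $p$-Laplacian equation, gradient absorption, Hamilton-Jacobi equations, Hopf-Lax formula, rates of convergence, localization, viscosity solutions.

\end{document}
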